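\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[equation]{Assumption}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Af}{\mathbb{A}^1}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\wV}{\widetilde V}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Hodge data of the middle convolution]
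{Hodge data of the middle convolution from a logarithmic complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Dettweiler--Sabbah formulas for the Hodge data
of a middle convolution, in which the Thom--Sebastiani theorem is replaced by
a vanishing lemma on the projective line.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Katz \cite{Katz96} showed that every irreducible rigid local system on a
punctured projective line is built from one of rank one by rank-one twists and
middle convolutions. If the local monodromies have eigenvalues of modulus one,
all the local systems met along the way carry polarizable variations of
complex Hodge structure. The main theorem of Dettweiler and Sabbah
\cite[Th.~3.1.2]{DS13} says what a middle convolution does to the Hodge
numbers, to the Hodge numbers of the vanishing cycles, and to the degrees of
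the Hodge bundles.

Their formula for vanishing cycles is derived from M.~Saito's filtered
Thom--Sebastiani theorem \cite{SaitoTS} (see also \cite{DS18,MSS20}) and from
the compatibility of filtered vanishing cycles with direct images. The formula
for degrees is then obtained by inverting the convolution in the category of
mixed Hodge modules. Martin \cite{Martin} has complemented these results at
infinity, using nearby cycles of Hodge modules on a blow-up. Dettweiler and
Reiter \cite{DR} have treated more general convolutions, again by means of the
Thom--Sebastiani theorem.

The aim of this article is to prove the whole theorem (Theorem~\ref{th:main}
below) from the one-variable theorems of Schmid and Zucker. We use no
Thom--Sebastiani theorem, no vanishing cycles on a surface, no inversion
formula and no Fourier transform. The theory of Hodge modules enters only
through a fact which the statement presupposes, namely that the convolution is
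a Hodge module.

We write down a two-term complex of vector bundles on $\PP\times\PP$. Each of
its fibres, including those over the singular points, is a logarithmic
de~Rham complex of a rank-one twist of the given variation. Zucker's theorem
for these twists (Lemma~\ref{lem:van}) shows that the direct image is a vector
bundle filtered by sub-bundles. Ranks and degrees then come from
Riemann--Roch. The residue at a singular point is induced by the operator
$x\partial_x+\alpha_o$, and the same lemma gives the Hodge filtration on its
eigenspaces.

Computing a canonical extension by a relative logarithmic complex, and its
residue by lifting a vector field, is a classical method
\cite{Katz71,Steenbrink76}. The closest earlier construction is Simpson's
de~Rham version of the middle convolution \cite{Simpson}, which takes place on
a blow-up of $\PP\times\PP$, for semisimple residues and without Hodge
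filtration. Donagi, Pantev and Simpson \cite{DPS} single out local freeness of
the graded direct images as the essential point for semistable families of
curves, and deduce it from the theory of twistor $\cD$-modules. The use of
Zucker's theorem with Riemann--Roch to find Hodge numbers is taken from
\cite[\S2.3]{DS13}. What is added here is the remark that, if one does not
blow up, Zucker's theorem also controls the singular fibres.

\section{Preliminaries}

\subsection{Lattices and minimal extensions}\label{ss:lattices}
Let $\bx=\{x_1,\dots,x_r\}\subset\Af$ and $U=\Af\setminus\bx$. We use the
Zariski topology and set $\Omega=\Omega^1_{\PP}$. Two-term complexes are
placed in degrees $0$ and $1$.

Let $(V,\nabla)$ be a bundle on $U$ with a regular singular connection. A
\emph{lattice} is a coherent $\cO_{\PP}$-submodule of full rank in the sheaf
of rational sections of~$V$. At a point of $\PP$ with local coordinate $x$, we
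write $V^a$ (resp.\ $V^{>a}$) for the germ of logarithmic lattice whose
residue has eigenvalues in $[a,a+1)$ (resp.\ $(a,a+1]$). In this article all
these eigenvalues are real. The germs $V^0$ and $V^{>-1}$ define global
lattices, equal to $V$ on $U$.

The \emph{minimal extension} $V_{\min}$ is the $\cD_{\PP}$-module generated by
$V^{>-1}$. We denote by $M$ its restriction to $\Af$ or, in local statements,
its germ. Set $V^aM=M\cap V^a$, so that $V^aM=V^a$ for $a>-1$. The operator
$\rN=-(x\partial_x-a)$ is nilpotent on $\gr^a_VM=V^aM/V^{>a}M$. Hence
$\partial_x:\gr_V^aM\to\gr_V^{a-1}M$ is bijective for $a\ne0$, and
\begin{equation}\label{eq:bij}
\partial_x:M/V^aM\xrightarrow{\ \sim\ }M/V^{a-1}M\qquad(a\le0).
\end{equation}

\subsection{Review of the middle convolution}\label{ss:MC}
\begin{assumption}\label{ass}
The connection $V$ is irreducible, and its monodromy at $\infty$ is
$\lambda_o\,\mathrm{id}$, where $\lambda_o=\exp(-2\pi i\alpha_o)$ and
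$\alpha_o\in(0,1)$. We set $\chi=\lambda_o$.
\end{assumption}

The residue of $V^0$ at $\infty$ is then $\alpha_o\,\mathrm{id}$. For
$c\in\PP$ we consider the irreducible connections
\[
V_c=\Bigl(V,\ \nabla+\alpha_o\frac{\rd x}{x-c}\Bigr)\quad(c\ne\infty),
\qquad V_\infty=V.
\]
For $c\ne\infty$, the lattices $V_c^0$ and $V_c^{>-1}$ agree with those of $V$
away from $c$ and~$\infty$, and
\begin{equation}\label{eq:twist}
V_c^0=V^{-\alpha_o},\quad V_c^{>-1}=(x-c)^{-1}V^{>-\alpha_o}\ \text{ at }c;
\qquad V_c^0=V_c^{>-1}=V^0\ \text{ at }\infty.
\end{equation}
We call $V$ \emph{exceptional} if some $V_c$ is constant. In that case
$c\in\bx$ and $M$ is a translated Kummer module.

Let $q$ and $\pi$ be the projections of $\PP_x\times\PP_t$ to $\PP_x$ and
$\PP_t$, and let $\Delta$ be the diagonal. Let $\overline M$ be the sheaf
equal to $M$ on $\Af$ and to $V^0$ near $\infty$. We equip
$\cM=q^*\overline M(*\Delta)$ with the connection
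$\nabla+\alpha_o\,\rd\log(x-t)$. In the coordinates $z=1/x$, $u=1/t$, this
connection reads
\begin{equation}\label{eq:infty}
\Bigl(\nabla-\alpha_o\frac{\rd z}z\Bigr)+\alpha_o\,\rd\log(z-u)
-\alpha_o\frac{\rd u}u,
\end{equation}
and the term in parentheses has no pole on $V^0$. So there is no singularity
along $\{\infty\}\times\Af$. On $\PP\times\Af$, the module $\cM$ is therefore
the minimal extension across $x=\infty$ of the external product of $M$ with
the Kummer module $L_\chi=(\CC[y^{\pm1}],\rd+\alpha_o\,\rd y/y)$, $y=x-t$.

The middle convolution is the direct image of this module
(\cite[\S2.8]{Katz96}); this is the description used in \cite{DS13} to define
its Hodge filtration. Explicitly,
\[
\MC_\chi(M)=(R^1\pi_*C)|_{\Af},\qquad
C=\bigl[\cM\xrightarrow{\ D\ }\cM\otimes q^*\Omega\bigr],\qquad
D=\nabla+\alpha_o\frac{\rd x}{x-t},
\]
where $\partial_t$ acts through the connection of $\cM$.

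\begin{lemma}\label{lem:torsion}
If $V$ is not exceptional, $\MC_\chi(M)$ has no $\cO$-torsion.
\end{lemma}

\begin{proof}
For $c\in\Af$, multiplication by $t-c$ is injective on $C$. Its kernel on
$\MC_\chi(M)$ is thus a quotient of $\HH^0(C/(t-c)C)$. The latter space
consists of rational horizontal sections of $V_c$, so it is zero.
\end{proof}

\section{Hodge theory on the punctured line}
From now on, a \emph{variation} is a polarizable variation of complex Hodge
structure on a dense Zariski open subset of $\PP$. The theorems quoted for
real variations apply to complex ones, by adding the complex conjugate.

\subsection{Local theory and numerical data}\label{ss:local}
Let $(V,\nabla,F)$ be a variation. We use the following results of Schmid
\cite{Schmid73} (see \cite{SS} for complex variations).
\begin{itemize}
\item The local monodromies have eigenvalues of modulus one, and the $F^pV$
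extend to sub-bundles of $V^0$. In particular they are algebraic.
\item On $\gr_V^0M$, the operator $\rN$ is a morphism of mixed Hodge
structures of type $(-1,-1)$. In particular $F^{p-1}\cap\im\rN=\rN F^p$.
\end{itemize}
Every lattice $P$ is filtered by the sub-bundles $F^pP$ of sections which lie
generically in $F^pV$. The minimal extension is filtered by
\begin{equation}\label{eq:FM}
F^pM=\sum_{k\ge0}\partial_x^kF^{p+k}V^{>-1}.
\end{equation}
Subquotients always carry the induced filtration. The next lemma is standard
(cf.\ \cite[\S3.2]{Saito88}).

\begin{lemma}\label{lem:local}
For $a\le0$ we have
\begin{equation}\label{eq:gen}
F^{p-1}V^{a-1}M=F^{p-1}V^{>-1}+\partial_xF^pV^aM.
\end{equation}
Thus $\partial_x:F^p\gr_V^aM\to F^{p-1}\gr_V^{a-1}M$ is bijective for $a<0$
and onto for $a=0$. On $V^{-1}M$, the filtration induced by \eqref{eq:FM} is
its filtration as a lattice.
\end{lemma}

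\begin{proof}
By definition $F^{p-1}M=F^{p-1}V^{>-1}+\partial_xF^pM$, so \eqref{eq:gen}
follows from \eqref{eq:bij}. By Griffiths transversality, $F^pM$ lies
generically in $F^pV$. Conversely, suppose that
$m\in V^{-1}M=V^{>-1}+\partial_xV^0$ lies generically in $F^{p-1}V$. The class
of $xm$ in $\gr^0_VM$ belongs to $F^{p-1}\cap\im\rN=\rN F^p$. Hence
$m-\partial_xv\in F^{p-1}V^{>-1}$ for some $v\in F^pV^0$, and $m\in F^{p-1}M$.
\end{proof}

\subsubsection*{Vanishing cycles}
For $\lambda=\exp(-2\pi ia)\ne1$ and $a>-1$, set
$(\phi_\lambda M,F,\rN)=(\gr_V^aM,F,\rN)$. The various choices of $a$ are
identified by powers of $x$. For $\lambda=1$, set
\[
\phi_1M=\gr_V^{-1}M,\qquad F^p\phi_1M=F^{p-1}\gr_V^{-1}M.
\]
By Lemma~\ref{lem:local}, $\partial_x$ induces an isomorphism
\begin{equation}\label{eq:phi1}
(\gr_V^0M/\ker\rN,F,\rN)\simeq(\phi_1M,F,\rN).
\end{equation}
For a module supported at $x=0$, only $\phi_1$ is nonzero. It is defined in
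the same way, with $\gr_V^{-1}=\ker x$.

\subsubsection*{Numerical data}
Let $\mathrm P_\ell$ denote the primitive part of the $\ell$-th graded piece
of the monodromy filtration of $\rN$. Following \cite{DS13}, set
\begin{gather*}
h^p(M)=\rk\gr_F^pV,\qquad\delta^p(M)=\deg\gr_F^pV^0,\\
\mu^p_{x_i,\lambda}(M)=\dim\gr_F^p\phi_{x_i,\lambda}M,\qquad
\mu^p_{x_i,\lambda,\ell}(M)=\dim\gr_F^p\mathrm P_\ell\phi_{x_i,\lambda}M.
\end{gather*}
Throughout, $\lambda$ and $\alpha$ are related by $\lambda=\exp(-2\pi i\alpha)$
with $\alpha\in(0,1]$. At $x_i$ the definitions give, for $a\in(-1,0]$,
\begin{equation}\label{eq:length}
\dim\gr_F^{p-1}(V^{-1}M/V^aM)=\mu^p_{x_i,1}(M)
+\sum_{\alpha\in(0,1+a)}\mu^{p-1}_{x_i,\lambda}(M).
\end{equation}

\subsection{Zucker's theorem and a vanishing lemma}
A de~Rham complex $[P\to Q\otimes\Omega]$ is always filtered by the
subcomplexes $[F^pP\to F^{p-1}Q\otimes\Omega]$. The same applies to relative
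de~Rham complexes.

\begin{theorem}[{Zucker \cite{Zucker79}; see also
\cite[Th.~5.3.1]{Saito88}}]\label{th:Zucker}
Let $W$ be a variation with local system $\mathcal W$, and let $j$ be the
inclusion of its domain in $\PP$. The complex
$\DR W_{\min}=[W_{\min}\to W_{\min}\otimes\Omega]$ has hypercohomology
$H^\bullet(\PP(\CC),j_*\mathcal W)$, and the spectral sequence of its
filtration $F$ degenerates at $E_1$.
\end{theorem}

Let $W^{-1}_{\min}$ be the lattice with germs $W^{-1}\cap W_{\min}$. By
Lemma~\ref{lem:local}, the complex of lattices
\[
Z(W)=[W^0\longrightarrow W^{-1}_{\min}\otimes\Omega]
\]
is filtered quasi-isomorphic to $\DR W_{\min}$. If $W$ is irreducible and not
constant, its monodromy has no invariants and no coinvariants, so
$j_*\mathcal W$ has no $H^0$ and no $H^2$. Then $\gr_F^pZ(W)$ has no $\HH^0$
and no $\HH^2$. This remains true for other lattices.

\begin{lemma}\label{lem:van}
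Let $W$ be an irreducible non-constant variation. Let $P\subset W^0$ and
$Q\supset W^{>-1}$ be lattices with $\nabla P\subset Q\otimes\Omega$, and set
$Y=[P\to Q\otimes\Omega]$. Then, for every $p$, the complexes $\gr_F^pY$ and
$F^pY$ have hypercohomology in degree one only.
\end{lemma}

\begin{proof}
The filtration is finite, so it suffices to treat $\gr_F^pY$. This complex is
an $\cO$-linear map of vector bundles, and its generic fibre $\theta$ does not
depend on $P$ and $Q$.

The space $\HH^0(\gr_F^pY)$ consists of the global sections of $\gr_F^pP$
killed by $\theta$. It is contained in $\HH^0(\gr_F^pZ(W))=0$.

The space $\HH^2(\gr_F^pY)$ is the $H^1$ of the cokernel sheaf, to which
torsion does not contribute. So it equals $H^1(\PP,I(Q))$, where $I(Q)$ is the
image of $\gr_F^{p-1}Q\otimes\Omega$ in the generic cokernel $\coker\theta$.
By \eqref{eq:gen} with $a=0$, we have $I(W^{>-1})=I(W^{-1}_{\min})$, and the
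$H^1$ of this sheaf is $\HH^2(\gr_F^pZ(W))=0$. Since $I(Q)$ contains it with
finite colength, $H^1(\PP,I(Q))=0$.
\end{proof}

\section{Hodge data of the middle convolution}

\subsection{Statement of the theorem}
Let $V$ be a variation on $U$ satisfying Assumption~\ref{ass}. Each $V_c$ is a
unitary rank-one twist of $V$, hence a variation with the same Hodge
filtration. We regard $L_\chi$ as a variation with $h^0=1$. The filtration of
the external product is then
\[
F^p\cM=\sum_{k\ge0}(q^*F^{p+k}\overline M)\bigl((k+1)\Delta\bigr),
\]
and $F^p\MC_\chi(M)$ is by definition the image of $R^1\pi_*F^pC$.

By Saito's theorems on external products and projective direct images
(\cite[Th.~3.28]{Saito90}, \cite[Th.~5.3.1]{Saito88}), $(\MC_\chi(M),F)$ is a
polarizable complex Hodge module. In other words, it is the direct sum of the
minimal extension of a variation $\wV$, filtered by \eqref{eq:FM}, and of a
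filtered module with finite support. Its numerical data are therefore defined.
Since $\lambda_o\ne1$, we also have
$H^1(\DR M)=\HH^1(\PP,\DR V_{\min})=\HH^1(Z(V))$, with its Hodge filtration.

\begin{theorem}[{Dettweiler--Sabbah \cite[Th.~3.1.2]{DS13}}]\label{th:main}
Under Assumption~\ref{ass}, the following holds for every $p\in\ZZ$.
\begin{enumerate}
\item $h^p(\MC_\chi(M))=\dim\gr_F^pH^1(\DR M)$, and this number is
\[
\delta^{p-1}(M)-\delta^p(M)-h^p(M)+\sum_{i=1}^r\Bigl(\mu^p_{x_i,1}(M)
+\sum_{\lambda\ne1}\mu^{p-1}_{x_i,\lambda}(M)\Bigr).
\]
\item For $1\le i\le r$ and $\ell\ge0$,
\[
\mu^p_{x_i,\lambda,\ell}(\MC_\chi(M))=
\begin{cases}
\mu^{p}_{x_i,\lambda/\lambda_o,\ell}(M)&\text{if }\alpha\in(0,\alpha_o],\\[2pt]
\mu^{p-1}_{x_i,\lambda/\lambda_o,\ell}(M)&\text{if }\alpha\in(\alpha_o,1],
\end{cases}
\]
and likewise with the index $\ell$ omitted.
\item The degree $\delta^p(\MC_\chi(M))$ is
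\[
\delta^p(M)+h^p(M)-\sum_{i=1}^r\Bigl(\mu^p_{x_i,1}(M)
+\sum_{\alpha\in(0,1-\alpha_o)}\mu^{p-1}_{x_i,\lambda}(M)\Bigr).
\]
\end{enumerate}
\end{theorem}

\subsection{A logarithmic model}
Let $E$ be the lattice equal to $V^{-1}M$ on $\Af$ and to $V^0$ at $\infty$.
By \eqref{eq:infty},
\[
K=\bigl[q^*V^0\xrightarrow{\ D\ }q^*(E\otimes\Omega)(\Delta)\bigr]
\]
is a subcomplex of $C$ on the whole of $\PP\times\PP$. We define
$F^pK\subset F^pC$ by replacing $V^0$ and $E$ with $F^pV^0$ and $F^{p-1}E$.
The restriction of $K$ to $t=c$ is
\[
K_c=[V^0\longrightarrow E(c)\otimes\Omega],
\]
with differential the connection of $V_c$. Note that $K_\infty=Z(V)$, because
$E(\infty)=V^{-1}=V^{>-1}$ at $\infty$.

\begin{lemma}\label{lem:qis}
Away from the points $(x_i,x_i)$, each inclusion $F^pK\subset F^pC$ is a
quasi-isomorphism, and so is $K\subset C$.
\end{lemma}

\begin{proof}
The quotient is supported on the lines $x=x_i$ and on $\Delta$, which are
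disjoint once these points are removed. Along $x=x_i$, filter it by the
$V$-filtration of $M$. The term $\alpha_o\,\rd x/(x-t)$ acts by zero on the
graded pieces. These are therefore the maps
\[
\partial_x\otimes1:F^p\gr_V^aM\otimes_\CC\cO\longrightarrow
F^{p-1}\gr_V^{a-1}M\otimes_\CC\cO\qquad(a<0),
\]
which are bijective by Lemma~\ref{lem:local}. Along $\Delta$, with local
equation $w=x-t$ or $w=z-u$, filter the quotient by the order of the pole. The
graded pieces are
\[
\alpha_o-k:F^{p+k-1}V^0\cdot w^{-k}\longrightarrow
F^{p+k-1}V^0\cdot w^{-k-1}\rd w\qquad(k\ge1),
\]
which are bijective too. The last assertion follows by taking the union
over~$p$.
\end{proof}

Until \S\ref{ss:exc} we assume that $V$ is not exceptional. By
Lemma~\ref{lem:torsion}, $\MC_\chi(M)$ is then the minimal extension of $\wV$.

\begin{proposition}\label{prop:bundle}
The sheaf $G=R^1\pi_*K$ is a lattice of $\wV$, with $F^pG=R^1\pi_*F^pK$. The
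fibres of $F^pG$ and $\gr_F^pG$ at any $c\in\PP$ are $\HH^1(F^pK_c)$ and
$\HH^1(\gr_F^pK_c)$. At $\infty$ we have $\wV^0=G(-\infty)$. Finally,
\begin{equation}\label{eq:RR}
\begin{aligned}
\rk\gr_F^pG&=\deg\gr_F^{p-1}E-\delta^p(M)-h^p(M),\\
\deg\gr_F^pG(-\infty)&=\delta^p(M)+h^p(M).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:twist} and the equality $K_\infty=Z(V)$, Lemma~\ref{lem:van}
applies to $W=V_c$ and $Y=K_c$ for every $c\in\PP$. Let $B$ be $F^pK$ or
$\gr_F^pK$. Its terms are vector bundles and its differential is
$\pi^{-1}\cO$-linear, so the sheaves $R^k\pi_*B$ are coherent. Consider the
long exact sequence for multiplication by a local coordinate at $c$. Since
$\HH^k(B_c)=0$ for $k\ne1$, Nakayama's lemma gives $R^k\pi_*B=0$ for $k\ne1$,
and $R^1\pi_*B$ is torsion-free with fibre $\HH^1(B_c)$. Hence the sheaves
$R^1\pi_*F^pK$ form a filtration of $G$ by sub-bundles, with graded pieces
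$R^1\pi_*\gr_F^pK$. On $U$ this is the filtered bundle $\wV$, by
Lemma~\ref{lem:qis}.

Near $t=\infty$ the same lemma gives $G=R^1\pi_*C$. By \eqref{eq:infty}, the
operator $\partial_u+\alpha_o/u$ preserves $C$, hence $G$. So $G$ is
logarithmic at $\infty$ with residue $-\alpha_o\,\mathrm{id}$, and
$\wV^0=G(-\infty)$ there.

Since $\cO(\Delta)\simeq\cO(1)\boxtimes\cO(1)$, the two terms of
$\gr_F^pK\otimes\pi^*\cO(-1)$ are $\gr_F^pV^0\boxtimes\cO(-1)$ and
$(\gr_F^{p-1}E)(-1)\boxtimes\cO$. Riemann--Roch on the first factor gives, in
the Grothendieck group of $\PP$,
\[
[\gr_F^pG(-\infty)]=\deg(\gr_F^{p-1}E)\,[\cO]
-\bigl(\delta^p(M)+h^p(M)\bigr)[\cO(-1)].
\]
Taking ranks and degrees yields \eqref{eq:RR}.
\end{proof}

\subsection{The fibre at a singular point}

\begin{proposition}\label{prop:local}
At each $c\in\bx$ we have $G=\wV^{\alpha_o-1}$. With
$\gr^a\wV=\wV^a/\wV^{>a}$, there are filtered isomorphisms, commuting with
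$\rN$,
\begin{align*}
(\gr^a\wV,F^\bullet)&\simeq(\gr_V^{a-\alpha_o}M,F^{\bullet-1})
&&\text{for }a\in[\alpha_o-1,0),\tag{a}\\
(\gr^0\wV/\ker\rN,F^\bullet)&\simeq(\gr_V^{-\alpha_o}M,F^{\bullet-1}),\tag{b}\\
(\gr^a\wV,F^\bullet)&\simeq(\gr_V^{a-\alpha_o}M,F^\bullet)
&&\text{for }a\in(0,\alpha_o).\tag{c}
\end{align*}
\end{proposition}

\begin{proof}
Translate $x$ and $t$ so that $c=0$, and set $A=x\partial_x+\alpha_o$. Let
$M^b$ (resp.\ $M^{>b}$) be the space of sections of $M$ over $\Af$ whose germ
at $c$ lies in $V^bM$ (resp.\ $V^{>b}M$). Since $\Af$ is affine, the quotients
of these spaces are the corresponding quotients of germs. The operator $A$ is
injective on $M^b$, because $V_c$ has no nonzero rational horizontal section.

\smallskip\noindent\emph{The residue.}
We work over $T=U\cup\{c\}$. Define $K^+$, with $K\subset K^+\subset C$, by
replacing the germs of $V^0$ and $E$ at each $x_j\ne c$ with those of $M$. The
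computation along $x=x_j$ in Lemma~\ref{lem:qis} shows that $K\subset K^+$ is
a quasi-isomorphism over $T$. Neither complex has $t$-torsion, so the fibre of
$G$ at $c$ is $G_c=\HH^1(\PP,K_c^+)$.

The vector field $x\partial_x+t\partial_t$ is regular on $\PP\times T$, and
its Lie derivative acts on~$C$. By Cartan's formula the contribution of
$x\partial_x$ is homotopic to zero, so the induced operator on $\MC_\chi(M)$
is $t\partial_t$. On sections written as $m$ in degree zero and as
$m\,\rd x/(x-t)$ in degree one, the Lie derivative is
$m\mapsto(A+t\partial_t)m$. It therefore preserves $K^+$ (which equals $C$
near $x=\infty$). Thus $G$ is logarithmic at $c$, and its residue $\Res$ is
induced by the action of $A$ on $K_c^+$.

In the basis $\rd x/x$, the complex of sections of $K_c^+$ over $\Af$ is
$A:M^0\to M^{-1}$. Near $\infty$, $K_c^+$ is the de~Rham complex of a
connection without pole. Its differential raises the order of a pole, so the
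complex of polar parts at $\infty$ has no $H^0$. Restriction to $\Af$ is
therefore injective on $\HH^1$, and we get
\[
G_c\subset M^{-1}/AM^0,\qquad\Res[m]=[Am].
\]
As $A$ is injective, $\Res[m]=0$ if and only if $m\in M^0$. So $[m]\mapsto m$
defines an embedding
\begin{equation}\label{eq:emb}
G_c/\ker\Res\hookrightarrow M^{-1}/M^0
\end{equation}
which carries $\Res$ to $A$. The eigenvalues of $A$ on $M^{-1}/M^0$ lie in the
interval $[\alpha_o-1,\alpha_o)$, which contains $0$. So do those of $\Res$,
and hence $G=\wV^{\alpha_o-1}$ at~$c$.

\smallskip\noindent\emph{The Hodge filtration.}
Consider the complexes $K'\subset K_c\subset K''$ which coincide away from $c$
and whose germs at $c$, in the basis $\rd x/x$, are
\[
[V^0\xrightarrow{A}V^{>-\alpha_o}]\ \subset\ [V^0\xrightarrow{A}V^{-1}M]\
\subset\ [V^{>-\alpha_o}\xrightarrow{A}V^{-1}M].
\]
By \eqref{eq:twist}, Lemma~\ref{lem:van} for $W=V_c$ applies to $K'$ and $K''$
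as well. The quotient $K_c/K'$ is $M^{-1}/M^{>-\alpha_o}$ in degree one, and
$K''/K_c$ is $M^{>-\alpha_o}/M^0$ in degree zero. The two long exact sequences
provide maps
\begin{align*}
\rho&:G_c\longrightarrow M^{-1}/M^{>-\alpha_o},&[m]&\longmapsto m,\\
\sigma&:M^{>-\alpha_o}/M^0\longrightarrow G_c,&m&\longmapsto[Am].
\end{align*}
Both intertwine $\Res$ and $A$. Now apply the same sequences to $F^p$ and
$\gr_F^p$. Since $\HH^2(F^pK')=0$, the map $\rho$ sends $F^p$ \emph{onto}
$F^{p-1}$. The map $\sigma$ preserves $F^p$, and $\gr_F^p\sigma$ is injective
since $\HH^0(\gr_F^pK'')=0$. So $\sigma$ is injective and strict.

\smallskip\noindent\emph{Conclusion.}
Let $G_c^{>0}$ be the sum of the generalized eigenspaces of $\Res$ for
positive eigenvalues. The analogous subspace of $M^{-1}/M^0$ for $A$ is
$M^{>-\alpha_o}/M^0$. Hence \eqref{eq:emb} gives
\[
\ker\rho=\ker\Res\oplus\,G_c^{>0},\qquad
\dim G_c^{>0}\le\dim M^{>-\alpha_o}/M^0.
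\]
The injective map $\sigma$ takes values in $G_c^{>0}$, so its image is
$G_c^{>0}$. We obtain filtered isomorphisms
\begin{align*}
\rho&:\bigl(G_c/(\ker\Res\oplus\,G_c^{>0}),F^\bullet\bigr)
\xrightarrow{\ \sim\ }(M^{-1}/M^{>-\alpha_o},F^{\bullet-1}),\\
\sigma&:(M^{>-\alpha_o}/M^0,F^\bullet)\xrightarrow{\ \sim\ }
(G_c^{>0},F^\bullet).
\end{align*}
They respect the filtrations by sums of generalized eigenspaces with
eigenvalue $\ge a$. These filtrations are induced by $\wV^a$ on
$G_c=\wV^{\alpha_o-1}/\wV^{\alpha_o}$, and by $V^{a-\alpha_o}M$ on
$M^{-1}/M^0$. On the graded pieces, $\rho$ gives (a) and (b), and $\sigma$
gives~(c).
\end{proof}

\subsection{Proofs of the formulas}

\begin{proof}[Proof of Theorem \ref{th:main}\textup{(1)}]
By Proposition~\ref{prop:bundle}, the bundle $\gr_F^pG$ has rank
$h^p(\MC_\chi(M))$, and its fibre at $\infty$ is
$\HH^1(\gr_F^pZ(V))=\gr_F^pH^1(\DR M)$. The explicit value follows from
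\eqref{eq:RR}, because $\deg\gr_F^{p-1}E-\delta^{p-1}(M)$ is the sum over $i$
of the numbers \eqref{eq:length} for $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\textup{(2)}]
Proposition~\ref{prop:local} gives an isomorphism
$\phi_{x_i,\lambda}\MC_\chi(M)\simeq\phi_{x_i,\lambda/\lambda_o}M$ which
commutes with $\rN$. It acts on the filtrations as follows.
\begin{itemize}
\item If $\alpha\in(0,\alpha_o)$, use (c) with $a=\alpha$. Then $F^p$
corresponds to $F^p$.
\item If $\alpha=\alpha_o$, use (a) with $a=\alpha_o-1$. Then $F^p$
corresponds to $F^{p-1}\gr_V^{-1}M=F^p\phi_{x_i,1}M$.
\item If $\alpha\in(\alpha_o,1)$, use (a) with $a=\alpha-1$. Then $F^p$
corresponds to $F^{p-1}$.
\item If $\alpha=1$, use (b) and \eqref{eq:phi1} for $\MC_\chi(M)$. Again
$F^p$ corresponds to~$F^{p-1}$.
\end{itemize}
The numbers $\mu^p$, with or without $\ell$, depend only on the triple
$(\phi,F,\rN)$.
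\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\textup{(3)}]
We have $\wV^0\subset G(-\infty)$, with equality away from $\bx$. At $x_i$,
Proposition~\ref{prop:local}(a) shows that the colength of $\gr_F^p\wV^0$ in
$\gr_F^pG(-\infty)$ is
\[
\dim\gr_F^p(\wV^{\alpha_o-1}/\wV^0)=\dim\gr_F^{p-1}(V^{-1}M/V^{-\alpha_o}M).
\]
Now apply \eqref{eq:RR}, and \eqref{eq:length} with $a=-\alpha_o$.
\end{proof}

\subsection{The exceptional case}\label{ss:exc}
It remains to check Theorem~\ref{th:main} when some $V_c$ is constant. After a
translation and a shift of $F$, we have $c=0$, $h^0(M)=1$ and
$M=\CC[x^{\pm1}]e$ with $x\partial_xe=-\alpha_oe$. Then $V^0\simeq\cO(-1)$ and
$E=\cO e$. So $\delta^0(M)=-1$, and the vanishing cycles reduce to
$\mu^0_{c,1/\lambda_o,0}(M)=1$. The expressions displayed in (1) and (3) are
therefore zero.

Both terms of $K$ are isomorphic to $\cO(-1)$ on the fibres of $\pi$. Hence
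$H^1(\DR M)=0$, and $R\pi_*F^pK=0$ for all $p$. We can thus compute
$(\MC_\chi(M),F)$ from the quotients $F^pC/F^pK$. Over $\Af$ these are
supported in the affine plane, so it suffices to take sections there. With
$y=x-t$, the degree-one term of $C$ has the basis
\[
\omega_{j,k}=x^{-j}y^{-k}e\,\rd x/y\qquad(j,k\in\ZZ).
\]
That of $K$ is spanned by the $\omega_{j,k}$ with $j,k\le0$, and that of
$F^pC$ by those with $\max(j,0)+\max(k,0)\le1-p$. The image of $D$ is spanned
by the elements
\[
D(x^{-j}y^{-k-1}e)=-(j+\alpha_o)\,\omega_{j+1,k}
+(\alpha_o-k-1)\,\omega_{j,k+1},
\]
whose coefficients never vanish. So $\coker D$ is a direct sum of lines
$\Lambda_n$ ($n\in\ZZ$), where $\Lambda_n$ is spanned by any $\omega_{j,k}$
with $j+k=n$. The image of $K$ is $\bigoplus_{n\le0}\Lambda_n$, whence
\[
\MC_\chi(M)=\bigoplus_{n\ge1}\Lambda_n,\qquad
F^p\MC_\chi(M)=\bigoplus_{1\le n\le1-p}\Lambda_n.
\]
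Here $t=x-y$ lowers $n$ by one, and $t\partial_t$ acts on $\Lambda_n$ as $-n$.
This module is supported at $c$, so its $h^p$ and $\delta^p$ vanish, as (1)
and (3) require. Its $\gr_V^{-1}$ is $\Lambda_1$, which lies in $F^0$ and not
in $F^1$. Its vanishing cycles thus reduce to $\mu^1_{c,1,0}=1$, as (2)
requires.\qed

\section{An example}
Let $V$ have rank one, with $h^0=1$ and residue $a_i\in(0,1)$ at $x_i$, and
let $r\ge2$. Then $d=\alpha_o+\sum_ia_i$ is an integer, $V^0\simeq\cO(-d)$ and
$E\simeq\cO(r-d)$. The complexes $\gr_F^0K$ and $\gr_F^1K$ each have a single
term, and
\[
\gr_F^0G(-\infty)\simeq\cO(-1)^{d-1},\qquad
\gr_F^1G(-\infty)\simeq\cO^{r-d}.
\]
So the convolution has Hodge numbers $h^0=d-1$ and $h^1=r-d$, which are those
of Deligne and Mostow \cite{DM86}. At $x_i$ there is a single vanishing cycle.
If $a_i+\alpha_o\le1$, it is detected by $\rho$ and contributes to $\gr_F^1$.
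Otherwise it is produced by $\sigma$ and contributes to $\gr_F^0$. The degrees
are $\delta^0=1-d$ and $\delta^1=-\#\{i\mid a_i+\alpha_o<1\}$. For
$(a_1,a_2,a_3,\alpha_o)=(\frac12,\frac56,\frac56,\frac56)$ this gives $h^0=2$
and $\delta^0=-2$, in agreement with the first step of the computation in
\cite[\S4.1]{DS13}.

\end{document}
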